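\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\mbb}{\mathbb}
\newcommand{\U}{\mathrm U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\M}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\B}{\mathcal B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bi}{\mathbf i}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\vs}{\varsigma}

\title[Symmetric pairs and $\sigma$-quiver varieties]{Quasi-split symmetric pairs of type $ADE$\\ and \\ Steinberg varieties of $\sigma$-quiver varieties}
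\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\g,\fk)$ be a quasi-split symmetric pair of type $ADE$. Y.~Li conjectured that $\U(\fk)$ maps nontrivially to the top Borel-Moore homology of the Steinberg variety of a $\sigma$-quiver variety, and he treated type AIII. We settle the remaining types. For involutions $\sigma$ of orthogonal type, Hecke correspondences give such homomorphisms, and these are jointly injective. For symplectic type the same holds after tensoring with a Clifford algebra. Without this factor the assertion fails in types $E_6$, $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section*{Introduction}

Ginzburg \cite{G91, CG97} constructed $\U(\mathfrak{sl}_n)$ from Lagrangian cycles on Steinberg varieties of partial flag varieties. Nakajima \cite{N98} carried the construction to all simply-laced types by means of quiver varieties.

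For symmetric pairs, the counterpart of Ginzburg's theorem is due to Li \cite{L21}, following \cite{BKLW}. It embeds $\U(\fk)$, for the quasi-split pair $(\g,\fk)$ of type AIII, in a limit of top homologies of Steinberg varieties of isotropic flags. The counterpart of Nakajima's theorem is Conjecture 5.3.4 of \cite{L19}. It concerns the fixed locus $X$ of a symplectic involution $\sigma$ on a quiver variety of type $ADE$. It predicts a nontrivial homomorphism from $\U(\fk)$ to the top homology of the Steinberg variety of $X$, where $(\g,\fk)$ is the associated quasi-split pair.

Much has since been done in type AIII. There are realizations of affine $\imath$quantum groups and twisted Yangians on isotropic flag varieties \cite{FMX, DM19, SW24, SY26, LSX26}, and a version with constructible functions \cite{X22}. The closest result for other types is that of Nakajima \cite{N25}. Building on \cite{L19}, he lets a twisted Yangian act through $K$-matrices on the equivariant cohomology of $X$, provided that a compatible polarization exists. He finds one in type AIII and for orthogonal instantons of types $A$, $D$ and $E_6$. He shows that there is none for symplectic instantons of type $A_\ell$, $\ell\geq 2$, and asks what happens to the homology in that situation.

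This article decides Li's conjecture for all pairs, with no assumption on polarizations. The involutions $\sigma$ attached to a given pair are of two types, orthogonal and symplectic. In both types, the Hecke correspondences satisfy the relations of the $\imath$quantum group at $q=-1$ (Theorem \ref{relations}). In orthogonal type the signs can be removed. We obtain a nontrivial homomorphism from $\U(\fk)$ whenever the framing is nonzero and $X$ is nonempty, and $\U(\fk)$ embeds in the product of the top homologies. In symplectic type the same holds after tensoring with a Clifford algebra (Theorem \ref{main}). This factor cannot be dropped in general (Proposition \ref{counter}). So the conjecture is true for every pair if one may choose the type of $\sigma$, and false as a statement about every $\sigma$. In orthogonal type we also find all $\fk$-constituents of finite-dimensional $\g$-modules in the homology of fibers (Theorem \ref{modules}).

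The proof has three ingredients. The first is a local model for $X$ along any subdiagram. Such models are standard for quiver varieties \cite{N01, N09}, but $\sigma$ involves the longest element of the Weyl group and does not visibly respect them. We factor $\sigma$ through a duality of an abelian category and linearize that duality, using formality \cite{BGV16, D24}. The second is that a top-dimensional cycle is detected by its action on fibers. This reduces every relation to the central fiber of a variety of type $A$. The third is a torus localization, in the spirit of the Lagrangian residues of \cite{MO19}, which turns the Hecke correspondences into Letzter's coideal generators \cite{Le99} at $q=-1$.

The sign change in $q$ has precedents in type AI: Wenzl's duality for spin representations \cite{W20}, and its categorical explanation by Bodish, Elias and Rose \cite{BER24}. The representation of $\fk$ by a Clifford algebra is the generalized spin representation of \cite{HKL15}. We do not determine the image of our homomorphisms, and we do not extend the homological basis of \cite{L21}.

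\tableofcontents

\section{Quasi-split symmetric pairs of type $ADE$}

We recall a presentation of $\U(\fk)$ and compare it with its version at $q=-1$.

\subsection{Presentation}

Let $\Gamma$ be a disjoint union of Dynkin graphs of type $ADE$, with vertex set $I$ and Cartan matrix $(c_{ij})$. Let $\theta$ be an automorphism of $\Gamma$ with $\theta^2=1$. Put $I_0=\{i\mid \theta i=i\}$ and $\delta_i=\delta_{i,\theta i}$. We assume throughout that
\[
\text{no vertex $i$ is adjacent to $\theta i$.}
\]
For connected $\Gamma$ this excludes only $A_{2r}$ with $\theta\neq 1$. That case is covered by \cite{L21}, because its $\sigma$-quiver varieties are Slodowy slices in cotangent bundles of isotropic flag varieties \cite[Theorem A]{L19}.

Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be the split Lie algebra of $\Gamma$ over $\mbb Q$. Let $\fk$ be the fixed subalgebra of the involution $e_i\leftrightarrow f_{\theta i}$, $h_i\mapsto -h_{\theta i}$. It is generated by $b_i=f_i+e_{\theta i}$ and $h_{i,\theta}=h_i-h_{\theta i}$, which satisfy
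\begin{align}
\label{K}
\begin{cases}
h_{i,\theta}+h_{\theta i,\theta}=0,\quad [h_{i,\theta},h_{j,\theta}]=0,\\
[h_{i,\theta},b_j]=(c_{i,\theta j}-c_{ij})b_j,\\
[b_i,b_j]=-\delta_{j,\theta i}\,h_{i,\theta} & \text{if } c_{ij}=0,\\
b_i^2b_j-2b_ib_jb_i+b_jb_i^2=\delta_i b_j & \text{if } c_{ij}=-1.
\end{cases}
\end{align}
Choose a set of words $\bi$ in $I$ such that the monomials $f_\bi$ form a basis of $\U(\mathfrak n^-)$. The following is well known; see \cite{Ko14} for the quantum version.

\begin{lem}
\label{PBW}
The relations (\ref{K}) present $\U(\fk)$. The monomials $b_\bi$ form a basis of $\U(\fk)$ as a right module over $\U(\mathfrak h\cap\fk)$.
\end{lem}

\begin{proof}
The terms of top degree in the $b_i$ of the last two relations are the Serre relations. So the $b_\bi$ span the algebra presented by (\ref{K}) over $\U(\mathfrak h\cap \fk)$. They are independent in $\U(\g)$, since $b_\bi$ is $f_\bi$ plus terms whose weights have larger height.
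\end{proof}

\subsection{The relations at $q=-1$}
\label{signs}

Consider a $\mbb Q$-algebra $\mathcal R$ with elements $\beta_i,v_i,\mu_i$ for $i\in I$. Assume that the $v_i,\mu_i$ are integer combinations of one finite set of orthogonal idempotents, and that
\begin{align}
\label{B0}
\begin{split}
&\mu_i+\mu_{\theta i}=0,\qquad [v_i,\beta_j]=(\delta_{ij}-\delta_{i,\theta j})\beta_j,\\
&[\mu_i,\beta_j]=(c_{i,\theta j}-c_{ij})\beta_j .
\end{split}
\end{align}
We shall be concerned with the relations
\begin{align}
\label{B}
\begin{cases}
[\beta_i,\beta_j]=\delta_{j,\theta i}\,(-1)^{\mu_i}\mu_i & \text{if } c_{ij}=0,\\
\beta_i^2\beta_j+2\beta_i\beta_j\beta_i+\beta_j\beta_i^2=\delta_i\beta_j & \text{if } c_{ij}=-1.
\end{cases}
\end{align}
A \emph{sign system} is a family of elements $\vs_i$ of square $1$, commuting with all $v_j$ and $\mu_j$, such that
\[
\vs_i\beta_j=\chi_{ij}\beta_j\vs_i,\qquad \vs_i\vs_j=\chi'_{ij}\vs_j\vs_i,\qquad \vs_i\vs_{\theta i}=-(-1)^{\mu_i}\ \text{ if } i\notin I_0,
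\]
for signs satisfying $\chi_{ij}\chi_{ji}\chi'_{ij}=(-1)^{c_{ij}}$ and $\chi_{ii}=\chi_{i,\theta i}=1$.

\begin{lem}
\label{twist}
Given a sign system, (\ref{B}) holds if and only if $b_i=\beta_i\vs_i$ and $h_{i,\theta}=\mu_i$ satisfy (\ref{K}).
\end{lem}

\begin{proof}
We have $[b_i,b_j]=\chi_{ij}(\beta_i\beta_j-(-1)^{c_{ij}}\beta_j\beta_i)\vs_i\vs_j$. If $c_{ij}=-1$, the products $b_i^2b_j$, $b_ib_jb_i$, $b_jb_i^2$ equal $\beta_i^2\beta_j\vs_j$, $-\beta_i\beta_j\beta_i\vs_j$, $\beta_j\beta_i^2\vs_j$.
\end{proof}

We construct sign systems. An involution of a tree that reverses no edge fixes a vertex. Hence there is a $\theta$-invariant coloring of $I$ in black and white in which neighbors have different colors. Also $\theta$ permutes the components of $\Gamma\setminus I_0$ freely. Let $I_+$ be the union of one component from each orbit. For $i\notin I_0$ put
\[
\vs_i=\begin{cases}
-(-1)^{\mu_i} & \text{if $i$ is black and in $I_+$, or white and in $\theta I_+$},\\
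1&\text{otherwise.}
\end{cases}
\]
For $k\in I_0$ let $\nu_k$ be the product of the $(-1)^{v_i}$ over the neighbors $i\in I_+$ of $k$. Let $\Cl$ be the algebra generated by $\gamma_k$, $k\in I_0$, subject to $\gamma_k^2=1$ and $\gamma_k\gamma_l=(-1)^{c_{kl}}\gamma_l\gamma_k$. There are three ways to complete the definition.
\begin{itemize}
\item[(a)] In $\mathcal R\otimes\Cl$, put $\vs_k=\nu_k\otimes\gamma_k$.
\item[(b)] If no two vertices of $I_0$ are adjacent, put $\vs_k=\nu_k$.
\item[(c)] Suppose that $\mathcal R$ contains elements $t_k$, $k\in I_0$, of square $1$, commuting with each other and with all $v_j,\mu_j$, such that
\begin{align}
\label{T}
t_k\beta_j=(-1)^{c_{kj}}\beta_jt_k .
\end{align}
Put $\vs_k=t_k$ for black $k$, and $\vs_k=\nu_k$ for white $k$.
\end{itemize}
Each choice is a sign system. Indeed, for $i\notin I_0$ the element $(-1)^{\mu_i}$ anticommutes with $\beta_j$ if $j\notin I_0$ and $j$ or $\theta j$ is adjacent to $i$, and commutes with it otherwise. For $i,j\notin I_0$, exactly one of $\vs_i,\vs_j$ is given by the first formula if $i$ is adjacent to $j$, and both or neither are if $i$ is adjacent to $\theta j$. Finally, $\nu_k$ anticommutes with $\beta_j$ if $j\notin I_0$ is adjacent to $k$, and commutes with it otherwise.

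\subsection{Coideal generators}

Let $V$ be a finite-dimensional space graded by weights $\lambda=\lambda^0-\sum n_i\alpha_i$, with $\lambda^0$ integral and $n_i\in\mbb Z$. Write $\lambda_i=\langle\lambda,h_i\rangle$ and $K_i=(-1)^{\lambda_i}$. Suppose that operators $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$ satisfy the relations of $\U_q(\g)$ at $q=-1$:
\begin{align}
\label{Uq}
\begin{cases}
[F_i,E_j]=\delta_{ij}K_i\lambda_i,\\
[E_i,E_j]=0&\text{if } c_{ij}=0,\\
E_i^2E_j+2E_iE_jE_i+E_jE_i^2=0&\text{if } c_{ij}=-1,
\end{cases}
\end{align}
together with the last two relations for the $F_i$. Let $\kappa_i\in\{0,1\}$ vanish outside $I_0$ and agree on adjacent vertices of $I_0$. Put $\mu_i=\lambda_i-\lambda_{\theta i}$, let $v_i$ be $n_i-n_{\theta i}$ plus a constant, and set
\begin{align}
\label{coideal}
\beta_i=E_{\theta i}+(-1)^{\delta_i}F_iK_{\theta i}+\tfrac{\kappa_i}{2}K_i .
\end{align}
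Then (\ref{B0}) holds, and $t_k=K_k$ satisfies (\ref{T}) if $\kappa_k=0$.

\begin{lem}
\label{solution}
The operators (\ref{coideal}) satisfy (\ref{B}). For each sign system of Section \ref{signs}, with $\kappa=0$ and $t_k=K_k$ in case (c), the operators
\[
e_{\theta i}=E_{\theta i}\vs_i,\qquad f_i=(-1)^{\delta_i}F_iK_{\theta i}\vs_i,\qquad h_i=\lambda_i
\]
define an action of $\g$.
\end{lem}

\begin{proof}
Each $\vs_j$ commutes past the summands of $\beta_i$ with one and the same sign, so the formulas in the proof of Lemma \ref{twist} apply to these summands. The $F_iK_{\theta i}$ satisfy the same Serre relations as the $F_i$, because $c_{\theta i,j}$ is symmetric in $i,j$ and is even for $i=j$. This gives the Serre relations for the $e_i$ and for the $f_i$. Further,
\[
[e_{\theta i},f_j]=\chi_{ij}(-1)^{\delta_j}[E_{\theta i},F_j]K_{\theta j}\vs_i\vs_j=\delta_{\theta i,j}\lambda_j .
\]
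So $\g$ acts.

Use system (a) and put $y_i=\frac{\kappa_i}2K_i\vs_i$. The $y_i$ commute with $\g$, and $y_iy_j=(-1)^{c_{ij}}y_jy_i$ and $y_i^2=\kappa_i/4$. Hence $b_i\mapsto y_i$, $h_{i,\theta}\mapsto 0$ satisfies (\ref{K}). Thus $\beta_i\vs_i=(f_i+e_{\theta i})+y_i$ is the sum of two commuting actions of $\fk$. Now apply Lemma \ref{twist}.
\end{proof}

\section{$\sigma$-quiver varieties and their Hecke correspondences}

In this section we construct local models for $\sigma$-quiver varieties, and use them to define Hecke correspondences and the type of $\sigma$.

\subsection{The involution $\sigma$}
\label{sigma}

For $\bw\in\mbb N^I$, let $\Gamma_\bw$ be obtained from $\Gamma$ by adding a vertex $\infty$ joined to $i$ by $\bw_i$ edges. Its preprojective algebra $\Pi$ is the complex path algebra of the doubled graph modulo the usual element $\rho=\sum_h\varepsilon(h)h\bar h$. Modules are finite-dimensional, and $S_i$ is the simple module at $i\in I$.

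A module $M$ is \emph{stable} if $\dim M_\infty=1$ and $\Hom(S_i,M)=0$ for all $i\in I$. The stable modules form Nakajima's smooth symplectic variety $\M(\bw)=\sqcup_\bv\M(\bv,\bw)$. Let $\pi:\M(\bw)\to\M_0(\bw)$ be the projective morphism to the affine quiver variety, and let $\fL(\bw)=\pi^{-1}(0)$. Put $\hd_iM=\Hom(M,S_i)^*$ and $m_i(M)=\dim\hd_iM$. The \emph{weight} $\mu$ of $M$ has coordinates
\[
\mu_i=\bw_i-\textstyle\sum_jc_{ij}\bv_j=\dim\Ext^1(S_i,M)-m_i(M).
\]

Let $\omega_0$ be the longest element of the Weyl group. Let $a$ be the diagram automorphism with $a\omega_0=-\theta$, and assume $a\bw=\bw$. Write $1_i$ and $1_\infty$ for the vertex idempotents. An \emph{admissible pair} consists of a graded anti-automorphism $\iota$ of the path algebra and an element $z=1_\infty+\sum z_i1_i$ such that
\[
\iota(1_\infty)=1_\infty,\quad \iota(1_i)=1_{a(i)},\quad \iota(\rho)=-\rho,\quad \iota^2=\mathrm{Ad}(z),\quad z_iz_{a(i)}=1 .
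\]
Thus $\iota$ is given by scalars on the arrows of $\Gamma$ and by pairings between the framing spaces $W_i$ and $W_{a(i)}$. If $a=1$, the pairing on $W_i$ is a $(-z_i)$-symmetric form, and the signs $z_i$ alternate along $\Gamma$. In that case the pair is determined, up to a linear change of arrows, by $\bw$ and $z$. Let $M^\vee$ be the linear dual of $M$, made into a module by $\iota$. The condition $\iota(\rho)=-\rho$ says that $\vee$ preserves the symplectic forms on the spaces $\Ext^1(M,M)$.

For $k\in I$, the reflection functor $\Sigma_k$ replaces $M_k$ by the cokernel of the map from $M_k$ to the sum of the neighboring spaces. A module $M$ is $\xi$-semistable if $\xi\cdot\underline{\dim}\,M=0$ and $\xi\cdot\underline{\dim}\,N\leq0$ for all submodules $N$. We use the following facts.
\begin{itemize}
\item[(R1)] The $\Sigma_k$ are right exact and satisfy the braid relations. They therefore define functors $\Sigma_\omega$ for $\omega$ in the Weyl group \cite[\S2]{BK12}.
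\item[(R2)] If $\xi_k>0$, then $\Sigma_k$ is an exact equivalence from $\xi$-semistable to $s_k\xi$-semistable modules. Its inverse is the conjugate of $\Sigma_k$ by linear duality \cite{SY10}, \cite[\S5]{BKT14}.
\item[(R3)] This equivalence preserves the symplectic forms on the spaces $\Ext^1(M,M)$. Indeed, reduction at the vertex $k$ alone gives the same cotangent bundle of a Grassmannian on both sides; compare \cite{N03}.
\end{itemize}
Where a reference requires a non-Dynkin graph, we attach an auxiliary vertex at which all modules vanish.

Define
\[
\sigma(M)=(\Sigma_{\omega_0}M)^\vee,\qquad X=\M(\bw)^\sigma .
\]
This is the symplectic involution $aS_{\omega_0}\tau$ of \cite{L19}; see also \cite{N25}. It sends the weight $\mu$ to $-\theta\mu$, and it commutes with the $\mbb C^*$-action that scales all arrows. The variety $X$ is smooth and symplectic, with components of varying dimension.

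Given $\bw^1,\dots,\bw^d\in\mbb N^I$, put $\bw^{-p}=a\bw^p$ and $\bw=\sum_{p=\pm1,\dots,\pm d}\bw^p$. The restriction of any admissible pair to $\Gamma$ extends to $\Gamma_\bw$ in such a way that $\iota$ exchanges the edges counted by $\bw^p$ and by $\bw^{-p}$. We call such framings \emph{hyperbolic}. A framing is hyperbolic if and only if $\bw_i$ is even whenever $a(i)=i$.

In the hyperbolic case the torus $A=(\mbb C^*)^d$ acts on the framing $\bw^p$ by a character $u_p$, with $u_{-p}=-u_p$, and commutes with $\sigma$. A fixed module is a sum of framed modules $M^p\in\M(\bw^p)$, and it lies in $X$ if and only if $M^{-p}=\sigma M^p$. So
\[
X^A=\textstyle\prod_{p>0}\M(\bw^p).
\]
Let $o\in X^A$ be the point at which $M^p$ has dimension vector $0$ for all $p>0$.

\subsection{Partial contractions}

Let $J\subseteq I$ be $\theta$-stable. Let $\omega_J$ be the longest element of its Weyl group, and define $a_J$ on $J$ by $a_J\omega_J=-\theta$. Let $\xi^J$ equal $0$ on $J$ and $1$ on $I\setminus J$.

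Let $T$ be a stable module with $m_j(T)=0$ for all $j\in J$. Let $F_T$ be the set of stable modules that contain $T$ with quotient supported on $J$. The $F_T$ are the fibers of a projective morphism $\pi_J:\M(\bw)\to Y_J$ over $\M_0(\bw)$, where $Y_J$ is the quiver variety with parameter $\xi^J$ \cite[\S2]{N09}.

Let $\B_T$ be the closure of $\{T\}\cup\{S_j\}_{j\in J}$ under extensions. Choose $\xi^J_\infty$ so that $\xi^J\cdot\underline{\dim}\,T=0$. Then $\B_T$ is a Serre subcategory of the $\xi^J$-semistable modules, with simple objects $T$ and the $S_j$. Put $\omega^J=\omega_0\omega_J$ and
\[
D_JM=(\Sigma_{\omega^J}M)^\vee .
\]

\begin{lem}
\label{duality}
\begin{enumerate}
\item $D_J$ is an exact contravariant equivalence $\B_T\to\B_{D_JT}$, and $D_JS_j=S_{a_J(j)}$.
\item There is a natural isomorphism $\eta:D_J^2\cong\mathrm{id}$ that is the canonical one at the vertex $\infty$.
\item The functors $\Sigma_j$, $j\in J$, preserve $\B_T$, and $\sigma=D_J\Sigma_{\omega_J}$. In particular $\sigma F_T=F_{D_JT}$.
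\item An inclusion $M'\subset M$ of stable modules with quotient $S_i$ induces an inclusion $\sigma M\subset\sigma M'$ with quotient $S_{\theta i}$. Moreover $\Hom(\sigma M,S_{\theta i})\cong\Ext^1(S_i,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inversions of $\omega^J$ are the positive roots not supported on $J$, and $\xi^J$ is positive on them. So (R2) applies at each step of a reduced word. Since $-a\omega^J\xi^J=\xi^J$ on $I$ and $a\omega^J\alpha_j=\alpha_{a_J(j)}$, we get (1).

Conjugation by $\vee$ turns $\Sigma_k$ into the inverse of $\Sigma_{a(k)}$, and $z$ identifies $M^{\vee\vee}$ with $M$. Since $a\omega^Ja^{-1}=(\omega^J)^{-1}$, (R1) gives $\eta$. The braid and adjunction isomorphisms are the identity at $\infty$, and $z_\infty=1$. This proves (2).

There is a natural exact sequence
\begin{align}
\label{four}
0\to\Ext^1(S_j,M)\otimes S_j\to\Sigma_jM\to M\to\hd_jM\otimes S_j\to0 .
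\end{align}
It shows that $\Sigma_j$ preserves $\B_T$. The factorization $\omega_0=\omega^J\omega_J$ is reduced, and (3) follows.

For (4), take $J=\{i,\theta i\}$. The map $\Sigma_{\omega_J}M'\to\Sigma_{\omega_J}M$ is onto with kernel $S_i$. By (\ref{four}), $\Hom(S_i,\Sigma_{\omega_J}M)=\Ext^1(S_i,M)$. Now apply $D_J$.
\end{proof}

\subsection{Local models}

We write $\M_J$ and $\fL_J$ for the varieties attached to the graph $J$.

\begin{prop}
\label{local}
Suppose $D_JT\cong T$. Put $\bw'_j=\dim\Ext^1(S_j,T)$ and $U=\Ext^1(T,T)$. There are an admissible pair $(\iota',z')$ for $(J,\theta|_J,\bw')$, a linear involution of $U$, and an isomorphism of formal completions
\[
\M(\bw)^{\wedge}_{F_T}\cong\big(\M_J(\bw')\times U\big)^{\wedge}_{\fL_J(\bw')\times 0}
\]
with the following properties.
\begin{enumerate}
\item It intertwines the involutions.
\item For $j\in J$, it preserves $\mu_j$, the coherent sheaf $\hd_j$, and the scheme of inclusions with quotient $S_j$.
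\item Up to rescaling of arrows and inner automorphisms, the restriction of $(\iota',z')$ to $J$ depends only on $J$ and on the restriction of $(\iota,z)$ to $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the isomorphism.} The modules $T$ and $S_j$ lie in a $2$-Calabi-Yau category. They have scalar endomorphisms and no nonzero maps between distinct members. By \cite[Theorem 1.2]{D24}, the full dg subcategory on such a collection is formal; see \cite{BGV16} for simple modules.

Describing iterated extensions by Maurer-Cartan elements, we obtain an equivalence of $\B_T$ with the finite-dimensional modules over the completed preprojective algebra $\widehat\Pi'$ of the Ext graph. This graph is $J_{\bw'}$ with $\frac12\dim U$ loops at $\infty$. Its relation $\rho'$ is dual to the symplectic pairing on $\Ext^1$.

The stable modules for the Ext graph form $\M_J(\bw')\times U$, and the nilpotent ones form $\fL_J(\bw')\times0$. They correspond to the points of $F_T$. The equivalence is the tensor product with a bimodule that is pro-projective over $\widehat\Pi'$. It therefore applies to flat families and gives a morphism of formal completions, bijective on points.

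A deformation of $M\in\B_T$ over an Artin ring $R$ is an object of $\B_T$ with a flat action of $R$. So the morphism induces isomorphisms of complete local rings, and is an isomorphism. The same argument applies to pairs of modules and to $\hd_j$, which gives (2).

\emph{Step 2: reflection functors.} Let $P$ be a projective pro-object of $\B_T$. Since $\B_T$ is closed under extensions, $\Ext^1(P,S_j)=0$. This space is dual to $\Ext^1(S_j,P)$, so (\ref{four}) identifies $\Sigma_jP$ with the smallest subobject of $P$ whose quotient is a sum of copies of $S_j$. Together with right exactness, this characterizes $\Sigma_j$ in terms of the category $\B_T$. Hence the equivalence commutes with $\Sigma_j$ for $j\in J$.

\emph{Step 3: linearization.} The duality $D_J$ is given by a continuous anti-automorphism $\psi$ of $\widehat\Pi'$ that permutes the vertex idempotents. The isomorphism $\eta$ gives a unit $x$ with $\psi^2=\mathrm{Ad}(x)$.

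The filtration by path length is the radical filtration, so $\psi$ preserves it. Write $\psi=g\psi_0$, where $\psi_0$ is graded and $g$ lies in the pro-unipotent group $\mathcal U$ of automorphisms that are trivial on the associated graded algebra. Then $\psi_0^2=\mathrm{Ad}(z')$, where $z'$ is the degree zero part of $x$.

Work modulo the closed normal subgroup $\mathrm{Ad}(1+\mathrm{rad})$ of $\mathcal U$. There $\psi_0g\psi_0^{-1}=g^{-1}$. Square roots in a pro-unipotent group exist and are unique, so $\psi=g^{1/2}\psi_0g^{-1/2}$. After twisting the equivalence by $g^{1/2}$, we may therefore assume that $D_J$ is given by $\psi_0$.

By (R3), $D_J$ preserves the symplectic pairing, so $\psi_0(\rho')=-\rho'$. An isomorphism $T\to D_JT$ restricts to a bilinear form on the line $T_\infty$, which is necessarily symmetric. By Lemma \ref{duality}(2) this gives $z'_\infty=1$. Thus $\psi_0$ is the product of an anti-automorphism $\iota'$ for $J_{\bw'}$ and a linear involution of the loops.

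Step 2 and Lemma \ref{duality}(3) now show that the two involutions agree on points with values in $\mbb C[t]/(t^n)$. This proves (1), since the formal schemes are smooth.

\emph{Step 4.} The restriction of $(\iota',z')$ to $J$ is read off from $D_J$ and $\eta$ on modules supported on $J$. These involve neither $T$ nor the framing, which proves (3).

It remains to check $z'_jz'_{a_J(j)}=1$. As $\iota'$ commutes with its square, $z'\iota'(z')$ is central, so the equality holds on the component of $\infty$. By (3) we may test it with a hyperbolic framing with $\sum_{p>0}\bw^p$ of full support, and with $o\in F_T$. Then $\Ext^1(S_j,o)\neq0$ for all $j$, so $J_{\bw'}$ is connected.
\end{proof}

\subsection{Hecke correspondences and the type of $\sigma$}

Let $k\in I_0$. In a local model for $J=\{k\}$, the framing space $W'$ carries an $\epsilon_k$-symmetric form, where $\epsilon_k=-z'_k$. By Proposition \ref{local}(3), this sign depends neither on $T$ nor on $\bw$. We call $k$ \emph{orthogonal} if $\epsilon_k=1$ and \emph{symplectic} if $\epsilon_k=-1$. The fixed locus of the model is the product of a vector space and
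\begin{align}
\label{LG}
\{(x,L)\mid L\subset W'\text{ Lagrangian},\ x=-x^*,\ xW'\subseteq L\}.
\end{align}

For $i\in I$, consider the scheme of triples $(M^-,M,M')$ in which $M,M'\in X$ both contain $M^-$, with
\[
M/M^-\cong S_i,\qquad M'/M^-\cong S_{\theta i}.
\]
Let $P_i$ be the closure of its open subscheme $M\neq M'$. We map $P_i$ to $X\times X$ by $(M,M')$.

\begin{lem}
\label{Hecke}
\begin{enumerate}
\item $P_i$ is smooth. Off the diagonal it is a Lagrangian submanifold of $X\times X$.
\item If $i$ is not a symplectic vertex, $P_i$ misses the diagonal. Its scheme-theoretic fibers over $M$ and over $M'$ are the projective spaces of hyperplanes in $\hd_iM$ and in $\hd_{\theta i}M'$.
\item If $i$ is symplectic, these fibers are $\mbb P^1$-bundles over the same projective spaces. The projection $(M^-,M,M')\mapsto M^-$ is a bundle over its image, and $M,M'$ run independently over one projective line.
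\item If $k$ is orthogonal, $m_k \bmod 2$ is locally constant on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Use Proposition \ref{local} with $J=\{i,\theta i\}$. If $i\notin I_0$, the fixed locus of $\M_J(\bw')$ is the union of the cotangent bundles of the Grassmannians of $W'_i$, and $P_i$ is Nakajima's Hecke correspondence.

If $i\in I_0$, the triples are the $(x,H,L,L')$ with $xW'\subseteq H\subset L\cap L'$ and $H$ a hyperplane in both $L$ and $L'$. They form a vector bundle over the smooth variety of all $(H,L,L')$. The plane $H^\perp/H$ has two isotropic lines in the orthogonal case, and a projective line of them in the symplectic case. The locus $L\neq L'$ is the conormal bundle of the set of pairs with $\dim L/(L\cap L')=1$.

In both cases the locus $M\neq M'$ has half the dimension of $X\times X$. It is isotropic because $\M(\bw)\times_{\M_0(\bw)}\M(\bw)$ is Lagrangian \cite[Theorem 7.2]{N98}. This proves (1)--(3).

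On (\ref{LG}), the sheaf $\hd_k$ is the cokernel of $x:W'/L\to L$, which is skew in the orthogonal case. So its rank has constant parity on the spectrum of each complete local ring of $X$. Faithful flatness gives (4).
\end{proof}

\begin{lem}
\label{type}
A vertex $k\in J\cap I_0$ has the same type in $X$ and in the local models for $J$. Adjacent vertices of $I_0$ have the same type.
\end{lem}

\begin{proof}
Neither type of $k$ depends on $\bw$ or $T$. Choose a hyperbolic framing with $\bw^1_k>0$, and take $o\in F_T$. Then $m_k(o)>0$, so $P_k$ has a point over $o$. The fiber of $P_k$ over the corresponding $M^-$ is infinite exactly when $k$ is symplectic. This fiber is the same in the local model, which proves the first claim.

For the second we may now take $\Gamma=A_2$, $\theta=1$ and $\bw=(1,1)$. The component of weight $0$ is the minimal resolution of the $A_2$ singularity. Its exceptional curves $C_k$ are the fibers of positive dimension of the $\pi_{\{k\}}$. The vertex $k$ is symplectic if and only if $\sigma$ fixes $C_k$ pointwise. A symplectic involution of a connected surface that fixes a curve pointwise is the identity. So the two types agree.
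\end{proof}

If $\Gamma$ is connected, so is $I_0$, and we may speak of \emph{the type of $\sigma$}. Both types occur for every $(\Gamma,\theta)$. Indeed, on a tree every rescaling of arrows that preserves $\rho$ is inner, so admissible pairs exist on $\Gamma$. Replacing all $z_i$ by $-z_i$ changes the sign of $\eta$ on $S_k$, and hence changes the type.

\subsection{Borel-Moore homology}

Homology has rational coefficients. The Steinberg variety
\[
Z=X\times_{\M_0(\bw)}X
\]
is isotropic in $X\times X$, by \cite[Theorem 7.2]{N98}. Its top homology
\[
\bH(\bw)=\bigoplus_{C,C'\in\pi_0(X)}H_{\dim C+\dim C'}\big(Z\cap(C\times C')\big)
\]
is an algebra under convolution \cite[2.7]{CG97}. We regard a locally constant function on $X$ as a cycle on the diagonal. This gives elements $v_i$ (the function $\bv_i$), $\mu_i$, and, for orthogonal $k$, $t_k=(-1)^{m_k}$. Let $[P_i]\in\bH(\bw)$ be the direct image of the fundamental class of $P_i$.

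\begin{lem}
\label{detect}
Let $R$ be a polynomial in the $[P_j]$, the $t_j$ and functions of the $\mu_j$, for $j\in J$.
\begin{enumerate}
\item $R=0$ if and only if $R$ annihilates the homology classes of all subvarieties of all $F_T^\sigma$.
\item Under $F_T^\sigma\cong\fL_J(\bw')^\sigma$, the action of $R$ on these classes is the action of the same polynomial for $(J,\bw',\iota')$.
\end{enumerate}
\end{lem}

\begin{proof}
The cycle $R$ is supported on $X\times_{Y_J}X\subseteq Z$, so $\pi_J|_X$ is semismall. The top homology of this fiber product is the endomorphism algebra of the semisimple perverse sheaf $(\pi_J)_*\mathrm{IC}_X$ \cite[8.9]{CG97}. An endomorphism is determined by its action on the local systems in the decomposition. Their fibers are spanned by the classes of those components of the $F_T^\sigma$ that have half the codimension of the stratum as their dimension. This proves (1).

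For a subvariety $\Lambda\subseteq F_T^\sigma$, the class $[P_j]*[\Lambda]$ is computed in Chow groups from the normal cone of $P_j\times_X\Lambda$ in $P_j\times\Lambda$, inside the pullback of $TX$ \cite[Chapter 6]{F98}. These data depend only on the formal completions. On the fixed part of $U$, the correspondence $P_j$ is the diagonal. So (2) follows from Proposition \ref{local} and Lemma \ref{type}.
\end{proof}

\section{A Lagrangian construction of $\U(\fk)$ and its modules}

We can now state the main results. We then show that the two types of $\sigma$ really behave differently.

\subsection{Relations}

Put $\kappa_i=1$ if $i$ is a symplectic vertex of $I_0$, and $\kappa_i=0$ otherwise. Define
\[
\beta_i=[P_i]+\tfrac{\kappa_i}{2}\in\bH(\bw).
\]
The relations (\ref{B0}) hold by the definition of $P_i$.

\begin{thm}
\label{relations}
For every framing and every admissible pair, the $\beta_i$ satisfy (\ref{B}). For orthogonal $k$, the element $t_k$ satisfies (\ref{T}).
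\end{thm}

The proof is in Section \ref{rank-two}.

\subsection{The homomorphism}

From here to the end of this section, $\Gamma$ is connected. We call a homomorphism from $\U(\fk)$ \emph{trivial} if it vanishes on $\fk$.

\begin{thm}
\label{main}
The rule $b_i\mapsto\beta_i\vs_i$, $h_{i,\theta}\mapsto\mu_i$ defines an algebra homomorphism
\[
\Phi_\bw:\U(\fk)\to
\begin{cases}
\bH(\bw)&\text{if $\sigma$ is orthogonal, with the signs (c)},\\
\bH(\bw)&\text{if $|I_0|=1$, with the signs (b)},\\
\bH(\bw)\otimes\Cl&\text{in all cases, with the signs (a)}.
\end{cases}
\]
It is nontrivial whenever $\bw\neq0$ and $X\neq\emptyset$. In each case, if the restriction of $(\iota,z)$ to $\Gamma$ is fixed, the product of the $\Phi_\bw$ over all hyperbolic framings is injective.
\end{thm}

Let $V(\bw^1)$ be the simple $\g$-module of highest weight $\bw^1$.

\begin{thm}
\label{modules}
Suppose that $\sigma$ is orthogonal and that $\bw=\bw^1+a\bw^1$ is hyperbolic. Every composition factor of the $\fk$-module $V(\bw^1)$ is a composition factor of $H_*(\fL(\bw)^\sigma)$.
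\end{thm}

Both theorems are proved in Section \ref{faithful}.

\begin{rem}
The map $\Phi_\bw$ need not be onto. For $\Gamma=A_1$, $\bw=2$ and $\sigma$ orthogonal, $X$ consists of two points. Then $\bH(\bw)=M_2(\mbb Q)$, while $\U(\fk)$ is commutative.
\end{rem}

\subsection{A counterexample in symplectic type}

\begin{prop}
\label{counter}
Let $\Gamma=E_r$ with $r=6,7,8$, let $\theta=1$, and let $\bw$ be the highest root. Then $X$ is nonempty, $\sigma$ is symplectic, and every homomorphism $\U(\fk)\to\bH(\bw)$ is trivial.
\end{prop}

\begin{proof}
The graph $\Gamma_\bw$ is the affine Dynkin graph. It is a tree, so admissible pairs exist. Only the component of weight $0$ can meet $X$, and this component is the minimal resolution $S$ of the Kleinian singularity of type $E_r$. Its exceptional curve $C_i$ is the only fiber of positive dimension of $\pi_{\{i\}}|_S$, so $\sigma C_i=C_i$.

On the curve of the trivalent vertex, $\sigma$ fixes three points, and hence every point. As $\sigma$ preserves the symplectic form, it is the identity on $S$. Thus $X=S$ and $\sigma$ is of symplectic type.

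The components of $Z$ are the diagonal and the $C_i\times C_j$. The intersection form of the $C_i$ is nondegenerate, so $\bH(\bw)\cong\mbb Q\oplus M_r(\mbb Q)$. The complexification of $\fk$ is $\mathfrak{sp}_8$, $\mathfrak{sl}_8$ or $\mathfrak{so}_{16}$, which is simple of dimension $36$, $63$ or $120$. The image of $\fk$ lies in $\mathfrak{sl}_r$, of dimension $35$, $48$ or $63$ respectively. So it is zero.
\end{proof}

\section{Proof of Theorems \ref{relations}, \ref{main} and \ref{modules}}

All three proofs rest on one localization formula. We apply it first to a maximal torus in rank two, and then to a one-dimensional torus in any rank.

\subsection{Localization}

Let the framing be hyperbolic, with the notation of Section \ref{sigma}. The algebra $\bH(\bw)$ acts on $H^A_*(\fL(\bw)^\sigma)$. After localization this module becomes
\begin{align}
\label{loc}
\textstyle\bigotimes_{p>0}H_*(\fL(\bw^p))\otimes\mbb Q(u_1,\dots,u_d).
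\end{align}
Write $\lambda^p$ for the weight of $M^p$, so that $\lambda^{-p}=-\theta\lambda^p$.

Let $F_i^{(p)}$ and $E_i^{(p)}$ be convolution, without signs, with Nakajima's Hecke correspondences on the factor $p$. They raise and lower $\bv_i$ respectively. Put $K^{(p)}_i=(-1)^{\lambda^p_i}$. With $p,q$ running over $1,\dots,d$, define
\[
K_i=\prod_pK_i^{(p)},\qquad
F_i=\sum_pF_i^{(p)}\prod_{q<p}K_i^{(q)},\qquad
E_i=\sum_pE_i^{(p)}\prod_{q>p}K_i^{(q)} .
\]
The \emph{depth} of a class in $H_n(\fL(\bv,\bw^p))$ is $\dim\M(\bv,\bw^p)-n\geq0$. Depths add in the tensor product. The operators above preserve depth, since Hecke correspondences are Lagrangian.

\begin{prop}
\label{residue}
After a rescaling of the weight spaces of (\ref{loc}), $t_k$ acts by $K_k$, and $\beta_i$ acts by
\[
E_{\theta i}+(-1)^{\delta_i}F_iK_{\theta i}+\Theta_i+(\text{terms that raise the depth}).
\]
Here $\Theta_i$ is a scalar on each weight space, and $\Theta_i=0$ if $\kappa_i=0$. If $X^A$ is finite, the last terms vanish and $\Theta_i=\frac{\kappa_i}2K_i$.
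\end{prop}

\begin{proof}
Lemma \ref{duality}(4) gives
\begin{align}
\label{heads}
m_{\theta i}(M^{-q})=m_i(M^q)+\lambda_i^q .
\end{align}
This proves the claim on $t_k$.

A component $Q$ of $P_i^A$ acts by convolution with
\[
e(N_{X^A/X})\,e(N_{Q/P_i})^{-1}\cap[Q],
\]
where the first normal bundle is taken at $M'$. Components that map to the diagonal act by cap products. They contribute to $\Theta_i$ and to the terms that raise the depth, and they occur only if $\kappa_i=1$.

Off the diagonal, let $u_p$, with $p\in\{\pm1,\dots,\pm d\}$, be the character of $M/M^-$. Then $M'^{\,p}\subset M^p$ with quotient $S_i$, and $M^{-p}\subset M'^{\,-p}$ with quotient $S_{\theta i}$. The other summands of $M$ and $M'$ agree. By Lemma \ref{duality}(4), all such pairs occur. So these components give $F_i^{(p)}$ for $p>0$ and $E^{(-p)}_{\theta i}$ for $p<0$. Each is multiplied by a scalar $c_p$, up to terms that raise the depth.

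We compute $c_p$ at a point $(M,M')$. Let $\mathcal V$ and $\mathcal V'$ be the tangent spaces to the fibers of $P_i$ over $M$ and over $M'$. The map $TP_i\to T_{M'}X$ has kernel $\mathcal V'$. Since $P_i$ is Lagrangian, its cokernel is $\mathcal V^*$. So $c_p$ is the product of the nonzero weights of $\mathcal V^*$ divided by that of $\mathcal V'$.

Use Lemma \ref{Hecke}. For $q\neq p$, the weight $u_q-u_p$ occurs $m_i(M^q)$ times in $\mathcal V^*$ and $m_{\theta i}(M'^{\,-q})$ times in $\mathcal V'$. In the symplectic case the extra projective line adds the same weight to both. We have $m_i(M^q)=m_i(M'^{\,q})$ for $q\neq\pm p$, and $m_i(M^{-p})=m_i(M'^{\,-p})-\delta_i$. By (\ref{heads}),
\begin{align}
\label{cp}
c_p=(-2u_p)^{-\delta_i}\prod_{q\neq p}(u_q-u_p)^{-\lambda_i^q},
\end{align}
where the $\lambda^q$ are the weights of $M'$ and $q$ runs over $\pm1,\dots,\pm d$.

Rescale the weight space of $(\lambda^p)_p$ by
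\[
G=\prod_{p<q}(u_q-u_p)^{(\lambda^p,\lambda^q)} .
\]
Here the pairs $(p,q)$ and $(-q,-p)$ are counted only once, and the exponent is halved if $p=-q$. Constants are subtracted from the exponents to make them integers. Passing from $M'$ to $M$ replaces $\lambda^p$ by $\lambda^p-\alpha_i$ and $\lambda^{-p}$ by $\lambda^{-p}+\alpha_{\theta i}$. The exponent of $\{p,q\}$ changes by $-\lambda^q_i$ if $q\neq\pm p$, and by $-\lambda_i^{-p}-\delta_i$ if $q=-p$. Comparing with (\ref{cp}), we get
\[
c_p\,\frac{G(M')}{G(M)}=\prod_{q<p}(-1)^{\lambda_i^q}\cdot\begin{cases}(-1)^{\delta_i}&\text{if } p>0,\\ 1&\text{if } p<0.\end{cases}
\]
Since $(-1)^{\lambda_i^{-q}}=K^{(q)}_{\theta i}$, these are the signs in $(-1)^{\delta_i}F_iK_{\theta i}+E_{\theta i}$.

Finally, let $X^A$ be finite, so that every class has depth $0$, and let $\kappa_i=1$. The weights $\lambda_i^q$ then lie in $\{0,\pm1\}$. By Lemma \ref{Hecke}(3), the diagonal fixed points $(M^-,M',M')$ correspond bijectively to the off-diagonal ones $(M^-,M,M')$. The tangent weights at the two points differ in exactly one sign.

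Let $\Omega=\{p\mid\lambda_i^p=1\}$, so that $(-1)^{|\Omega|}=K_i$. By (\ref{cp}), the diagonal entry of $[P_i]$ is
\[
-\sum_{p\in\Omega}c_p=-\sum_{p\in\Omega}\ \prod_{q\in\Omega\setminus\{p\}}\frac{u_p+u_q}{u_p-u_q}=\frac{K_i-1}{2}.
\]
The last equality is the residue theorem for $\frac{du}{2u}\prod_{q\in\Omega}\frac{u+u_q}{u-u_q}$. Hence $\Theta_i=K_i/2$.
\end{proof}

\subsection{Analysis in rank two}
\label{rank-two}

\begin{lem}
\label{hyp-A}
Suppose that the components of $\Gamma$ have type $A$ and that the framing is hyperbolic, with each $\bw^p$ fundamental. Then (\ref{B}), and (\ref{T}) for orthogonal $k$, hold on (\ref{loc}) and on $H_*(\fL(\bw)^\sigma)$.
\end{lem}

\begin{proof}
Each $\M(\bw^p)$ is the finite set of weights of a minuscule representation. On it, $E_i^{(p)}$ and $F_i^{(p)}$ are the usual matrices with entries $0$ and $1$, which satisfy (\ref{Uq}). The operators $E_i,F_i$ are obtained from these by the standard coproduct, so they satisfy (\ref{Uq}) too. By Proposition \ref{residue}, $\beta_i$ acts by (\ref{coideal}). Lemmas \ref{solution} and \ref{type} give the relations on (\ref{loc}).

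Choose a generic cocharacter of $\mbb C^*\times A$ that contracts $\M_0(\bw)$ to $0$. It has finitely many fixed points on the smooth variety $X$, and its repelling cells pave $\fL(\bw)^\sigma$ by $A$-stable affine spaces. So $H_*^A(\fL(\bw)^\sigma)$ is free over $H_A^*(\mathrm{pt})$. It therefore embeds in (\ref{loc}) and surjects onto $H_*(\fL(\bw)^\sigma)$.
\end{proof}

\begin{lem}
\label{A3}
Suppose that $\Gamma=A_3$ and $\theta\neq1$. For every framing, the relations hold on the classes of subvarieties of $\fL(\bw)^\sigma$.
\end{lem}

\begin{proof}
Here $a=1$. First let the framing be a space $W$ of even dimension $N$ at the vertex $1$, with an $\epsilon$-symmetric form. Then $\sigma$ is the map $(x,V_\bullet)\mapsto(-x^*,V_\bullet^\perp)$ on the cotangent bundle of the variety of $4$-step flags \cite{L19}. So $X=T^*\mathcal F$, where $\mathcal F$ is the variety of isotropic flags, and the vertex $2$ has type $\epsilon$.

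Let $R$ be the difference of the two sides of a relation. It is a combination of closures of conormal bundles to orbits of the connected isometry group in $\mathcal F\times\mathcal F$. Suppose $R\neq0$, and take an orbit of maximal dimension that occurs in $R$. It contains an $A$-fixed point, near which $R$ is a nonzero multiple of a smooth variety. The corresponding matrix entry of $R$ on (\ref{loc}) is then nonzero, contrary to Lemma \ref{hyp-A}. So $R=0$ for this framing.

Now take any framing of type $\epsilon$ with $X\neq\emptyset$. The forms on $W_1,W_2,W_3$ have signs $\epsilon,-\epsilon,\epsilon$. On $X$ we have $\mu_1+\mu_3=0$, which forces $\bw_1+\bw_3$ to be even. So $N=\bw_1+2\bw_2+3\bw_3$ is even. By the classification of nilpotent orbits, there is a nilpotent $x=-x^*$ on an $\epsilon$-symmetric space of dimension $N$ with $\bw_k$ Jordan blocks of size $k$.

Apply Proposition \ref{local} to this $T^*\mathcal F$, with $J=I$ and with $T$ given by the flag $(\operatorname{im}x^k)_k$. The local framing at the vertex $k$ is
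\[
\operatorname{rk}x^{k-1}-2\operatorname{rk}x^k+\operatorname{rk}x^{k+1}=\bw_k .
\]
The local model has type $\epsilon$ by Lemma \ref{type}. So its admissible pair is the given one, up to a change of arrows. The claim follows from Lemma \ref{detect}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
Consider a relation that involves the vertices $i$ and $j$, and put $J=\{i,j,\theta i,\theta j\}$. By Lemmas \ref{detect} and \ref{type}, we may assume that $\Gamma=J$ and $X\neq\emptyset$, and check the relation on classes of subvarieties of $\fL(\bw)^\sigma$.

If $J$ is of type $A_3$, Lemma \ref{A3} applies. Otherwise $J$ is a union of pieces of the following kinds: $A_1$; $A_2$ with $\theta=1$; two copies of $A_1$, or of $A_2$, exchanged by $\theta$. The automorphism $a$ fixes a vertex $k$ only in a piece of the first kind. There $\mu_k=0$ on $X$, so $\bw_k$ is even. Thus the framing is hyperbolic, and Lemma \ref{hyp-A} applies.
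\end{proof}

\subsection{Faithfulness and modules}
\label{faithful}

\begin{proof}[Proof of Theorems \ref{main} and \ref{modules}]
The homomorphisms exist by Theorem \ref{relations} and Lemmas \ref{PBW} and \ref{twist}.

Suppose $\bw\neq0$ and $X\neq\emptyset$. The $\mbb C^*$-action gives a point $M\in\fL(\bw)^\sigma$. Its dimension vector is nonzero, because $\bw\neq-\theta\bw$. Being stable and nilpotent, $M$ has $m_i(M)>0$ for some $i$. By Lemma \ref{Hecke}, $P_i$ is nonempty, and so $\Phi_\bw(b_i)\neq0$.

Now take a hyperbolic framing with $d=1$, and let $V$ be the part of depth $0$ of $H_*(\fL(\bw^1))$. Apply Theorem \ref{relations} to two copies of $\Gamma$ exchanged by the involution. In that case $X=\M(\bw^1)$, and the theorem says that $E_i,F_i$ satisfy (\ref{Uq}). Up to signs this is Nakajima's theorem \cite{N98}. By Lemma \ref{solution}, $\g$ acts on $V$, or on $V\otimes\Cl$ in case (a). The class $[o]$ is a highest weight vector of weight $\bw^1$ in this finite-dimensional module, so it generates $V(\bw^1)$.

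Put $\mathcal N=H^A_*(\fL(\bw)^\sigma)/(u_1-1)\cong H_*(\fL(\bw^1))$. By Proposition \ref{residue}, the classes of positive depth span a subspace that is stable under the $\beta_i$ and the $\vs_i$. On the quotient $V$, tensored with $\Cl$ in case (a), we have
\begin{align}
\label{embedding}
\Phi_\bw(b_i)=f_i+e_{\theta i}+\Theta_i\vs_i,\qquad \Phi_\bw(h_{i,\theta})=h_i-h_{\theta i},
\end{align}
and $\Theta_i\vs_i$ preserves weights.

Let $\sum b_\bi\,p_\bi$, with $p_\bi\in\U(\mathfrak h\cap\fk)$, be a nonzero element killed by all $\Phi_\bw$. Let $n$ be the maximal length of a word with $p_\bi\neq0$. Apply the element to $[o]$, and keep the terms whose weight differs from $\bw^1$ by height $n$. By (\ref{embedding}),
\[
\sum_{|\bi|=n}p_\bi(\bw^1)\,f_\bi[o]=0 .
\]
If all $\bw^1_i\geq n$, the vectors $f_\bi[o]$ are linearly independent. Such $\bw^1$ are Zariski dense, so $p_\bi=0$ for $|\bi|=n$. This contradiction proves injectivity and completes the proof of Theorem \ref{main}.

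In orthogonal type $\Theta_i=0$. By (\ref{embedding}), $V(\bw^1)$ is then a subquotient of $\mathcal N$ as a $\fk$-module. The action of $\fk$ preserves the grading of equivariant homology. This grading induces a filtration of $\mathcal N$, whose associated graded module is a quotient of $H_*^A(\fL(\bw)^\sigma)/(u_1)$. The latter embeds in $H_*(\fL(\bw)^\sigma)$ by the Gysin sequence. Theorem \ref{modules} follows.
\end{proof}

\end{document}
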